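\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.4in]{geometry}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\define}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Algebraic rigidity of big mapping class groups]{A short proof of algebraic rigidity\\ for big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bavard, Dowdall, and Rafi that isomorphisms between finite-index subgroups of big mapping class groups come from homeomorphisms. Instead of recognizing Dehn twists, we recognize the stabilizers of curves up to commensurability. This takes one application of the Baire category theorem and one elementary extremal argument. The proof applies equally to all closed subgroups that contain a nonzero power of every Dehn twist.
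\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, a \define{surface} is connected, orientable, and second countable. Surfaces have no boundary, although subsurfaces may. A surface has \define{finite type} or \define{infinite type} according as its fundamental group is or is not finitely generated. We write $\Map(S)$ for the group of all homeomorphisms of $S$ modulo isotopy, including those that reverse orientation, and $\PMap(S)$ for the kernel of its action on the ends of $S$. These groups are called \define{big} when $S$ has infinite type.

Ivanov \cite{Ivanov} showed that, for finite-type surfaces outside a list of low-complexity cases, isomorphisms between finite-index subgroups of $\Map(S)$ are conjugations. Bavard, Dowdall, and Rafi proved the corresponding statement for all big mapping class groups. Our purpose is to give a simpler proof of their theorem.

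\begin{theorem}[{\cite[Theorem 1.1]{BDR}}]
\label{thm:main}
Suppose that $S$ and $S'$ have infinite type, that $G$ has finite index in $\Map(S)$ or $\PMap(S)$, and that $G'$ has finite index in $\Map(S')$ or $\PMap(S')$. For every isomorphism of abstract groups $\Phi\colon G\to G'$ there is a homeomorphism $h\colon S\to S'$ such that $\Phi(g)=hgh^{-1}$ for all $g\in G$. In particular, $\Phi$ is continuous.
\end{theorem}

Among the consequences drawn in \cite{BDR} is that a big group $\Map(S)$ is its own automorphism group and its own abstract commensurator.

Our argument uses only two properties of the groups. Give $\Map(S)$ the topology of pointwise convergence on isotopy classes of curves. Call $G\le\Map(S)$ \define{admissible} if it contains a nonzero power of every Dehn twist and has countable (possibly finite) index in some closed subgroup. The groups of Theorem~\ref{thm:main} are admissible, as is the closure of the group of compactly supported classes.

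\begin{theorem}
\label{thm:admissible}
If $S$ and $S'$ have infinite type, then every isomorphism between admissible subgroups of $\Map(S)$ and $\Map(S')$ is conjugation by a homeomorphism $S\to S'$.
\end{theorem}

As in \cite{Ivanov} and \cite{BDR}, we first turn $\Phi$ into an isomorphism of curve complexes and then realize that isomorphism by a homeomorphism. Most of \cite{BDR} is devoted to the first step, which is carried out by characterizing Dehn twists algebraically. Finitely supported elements are identified using infinite products of twists. The nontrivial ones are shown to have infinite order, using the torsion-freeness of surface braid groups and of mapping class groups of bordered surfaces, and then to have reducing curves, using \cite{HT}. Conditions on centralizers and their centers then isolate multi-annular elements, annular elements, and finally generating twists and half-twists. This method has since been adapted to Torelli groups \cite{Torelli}.

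We bypass all of this by never asking which elements are twists. By Baire's theorem, an element with countably many conjugates has an open centralizer (Lemma~\ref{lem:baire}). An extremal argument (Lemma~\ref{lem:reduce}) then shows that $\Phi$ sends the stabilizer of a curve, up to finite index, \emph{into} the stabilizer of a curve. The same is true of $\Phi^{-1}$, and no curve stabilizer is virtually contained in another. So $\Phi$ matches up the curve stabilizers, and the rest of the first step is formal.

Several ideas here have earlier sources. The use of countable conjugacy classes is from \cite{BDR}, where it is credited to a suggestion of de Cornulier. The multicurve in Lemma~\ref{lem:reduce} is a variant of the canonical reduction systems of \cite{BLM,HT}. Recognizing curve stabilizers by maximality is a feature of Kida's work in finite type \cite{Kida}; see also \cite{HH}. Ghaswala, Iyer, Lyman, and Vlamis \cite{GILV} use the fact that centralizers of twists are closed to show that $\Map(S)$ has a unique Polish topology.

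The second step is the following theorem, due independently to Bavard, Dowdall, and Rafi \cite{BDR} and to Hern\'andez, Morales, and Valdez \cite{HMV-iso}.

\begin{theorem}
\label{thm:complex}
If $S$ and $S'$ have infinite type, then every isomorphism $\CC(S)\to\CC(S')$ of their curve complexes is induced by a homeomorphism.
\end{theorem}

We prove it in \S\ref{sec:complex} by the exhaustion argument of \cite{BDR}, and claim no novelty there. Beyond textbook material, the paper relies only on Theorems~\ref{thm:IKL} and~\ref{thm:faithful} below, both of which are also inputs to \cite{BDR}.

\section{Preliminaries}
\label{sec:prelims}

Let $S$ have infinite type. A \define{curve} is the isotopy class of a simple closed curve that bounds neither a disk nor a once-punctured disk. There are countably many curves. Two curves \define{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive and are \define{disjoint} otherwise, so a curve is disjoint from itself. For a set $A$ of curves, put
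\[
A^\perp=\{\beta \mid i(\alpha,\beta)=0\text{ for all }\alpha\in A\}.
\]
A \define{multicurve} is a finite set of pairwise disjoint curves. Nonempty multicurves are the simplices of the \define{curve complex} $\CC(S)$, which we do not distinguish from its set of vertices.

Build a complete hyperbolic metric on $S$ from a locally finite decomposition into pairs of pants, each cuff being a cusp or a geodesic of length one. We represent curves by their geodesics. A \define{domain} $Y$ is a component of the complement of a multicurve, and $\partial Y$ is the set of curves in its frontier. The curves contained in $Y$ form the curve complex $\CC(Y)$ of the surface $Y$. Fix an exhaustion $X_1\subset X_2\subset\dotsb$ of $S$ by finite connected unions of the pairs of pants, with $X_n$ contained in the interior $Y_{n+1}$ of $X_{n+1}$. Every finite set of curves and every finite-type domain lies in some $Y_n$.

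We use the following standard facts; see \cite[Chapters 1--3]{Primer}. Here $T_\alpha$ denotes the Dehn twist about $\alpha$.

\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\item\label{F:cross} If $Y$ is a domain with $\CC(Y)\neq\emptyset$, then any two curves that meet $Y$ are crossed by a common curve of $\CC(Y)$. In particular, if $\alpha\ne\beta$, then some curve is disjoint from $\alpha$ and crosses $\beta$.
\item\label{F:fix} For $k\neq0$, the power $T_\alpha^k$ fixes $\beta$ if and only if $\alpha$ and $\beta$ are disjoint.
\item\label{F:conj} For $g\in\Map(S)$ we have $gT_\alpha g^{-1}=T_{g(\alpha)}^{\pm1}$. If $g$ commutes with a nonzero power of $T_\alpha$, then $g(\alpha)=\alpha$.
\end{enumerate}

The first of our two quoted results concerns finite-type surfaces only. For this formulation, see the introduction and Lemma~2.1 of \cite{Luo}.

\begin{theorem}[Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz}, Luo \cite{Luo}]
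\label{thm:IKL}
Let $Y$ and $Y'$ be finite-type surfaces, and suppose that $Y$ contains four distinct disjoint curves. Then every isomorphism $\CC(Y)\to\CC(Y')$ is induced by a homeomorphism $Y\to Y'$, which is unique up to isotopy.
\end{theorem}

The uniqueness assertion also holds for finite-type surfaces with boundary, provided that isotopies are not required to fix the boundary pointwise. The second result is a form of the Alexander method.

\begin{theorem}[{Hern\'andez--Morales--Valdez \cite[Corollary 1.2]{HMV-alex}}]
\label{thm:faithful}
If $S$ has infinite type, then $\Map(S)$ acts faithfully on $\CC(S)$.
\end{theorem}

\section{Isomorphisms of curve complexes}
\label{sec:complex}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $\Psi\colon\CC(S)\to\CC(S')$ be an isomorphism, and let $Y$ be a finite-type domain of $S$ with $\CC(Y)\ne\emptyset$. By (\ref{F:cross}), two curves in the complement of a multicurve lie in the same component exactly when a third curve in that complement crosses both. Hence $\Psi(\CC(Y))=\CC(Y')$ for a component $Y'$ of $S'\setminus\Psi(\partial Y)$. This component has finite type because its multicurves have bounded size.

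For two such domains $Y$ and $Z$, we have $Y\subset Z$ if and only if $\CC(Y)\subset\CC(Z)$. Indeed, if $\CC(Y)\subset\CC(Z)$, then (\ref{F:cross}) prevents any curve of $\partial Z$ from meeting $Y$. Since all this applies to $\Psi^{-1}$ as well, $Y\mapsto Y'$ is an inclusion-preserving bijection between such domains of $S$ and of $S'$. In particular, the domains $Y_n'$ exhaust $S'$. The closure $X_n'$ of $Y_n'$ lies in $Y_{n+1}'$, because $\partial Y_n'\subset\Psi(\partial Y_n)\subset\CC(Y_{n+1}')$.

Discarding initial terms, assume that $Y_1$ contains four distinct disjoint curves. Theorem~\ref{thm:IKL} gives homeomorphisms $\phi_n\colon Y_{n+1}\to Y_{n+1}'$ inducing $\Psi$. Isotope $\phi_n$ so that it carries the geodesics of $\partial Y_k$ to geodesics for all $k\le n$. Then $\phi_n(Y_k)$ is the component of $Y_{n+1}'\setminus\Psi(\partial Y_k)$ containing $\Psi(\CC(Y_k))$, which is $Y_k'$. Thus $\phi_n$ restricts to a homeomorphism $h_n\colon X_n\to X_n'$ that induces $\Psi$ and, for $n\geq2$, takes $X_{n-1}$ onto $X_{n-1}'$.

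By the uniqueness in Theorem~\ref{thm:IKL}, the restriction of $h_n$ to $X_{n-1}$ is isotopic to $h_{n-1}$. Extending this isotopy across a collar of $\partial X_{n-1}$ in $X_n$, we may arrange, for $n=2,3,\dotsc$ in turn, that $h_n$ extends $h_{n-1}$. The union of the $h_n$ is a homeomorphism $S\to S'$ inducing $\Psi$.
\end{proof}

For a finite set $K$ of curves, let $U(K)\le\Map(S)$ be its pointwise stabilizer. These subgroups form a neighborhood basis of the identity for our topology. The following consequence is well known \cite[\S4.1]{AV}.

\begin{corollary}
\label{cor:polish}
If $S$ has infinite type, then $\Map(S)$ is a completely metrizable topological group and $\PMap(S)$ is closed in it.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:complex} and~\ref{thm:faithful} identify $\Map(S)$ with $\Aut(\CC(S))$. This is a closed subgroup of the symmetric group on a countable set, and so is completely metrizable \cite[\S9.B]{Kechris}.

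Suppose that $g$ moves an end $e$. Choose a curve $\alpha$ separating $e$ from $g(e)$, and a curve $\beta\ne\alpha$ disjoint from $\alpha$, which serves to tell the sides of $\alpha$ apart. Let $E$ be the set of ends on the side of $\alpha$ containing $e$. Every element of $gU(\{\alpha,\beta\})$ sends $E$ to $g(E)\ne E$, so this neighborhood of $g$ misses $\PMap(S)$.
\end{proof}

\section{Centralizers and curve stabilizers}
\label{sec:stabilizers}

In this section $S$ has infinite type and $G\le\Map(S)$ is admissible. We write $C_G(f)$ for the centralizer of $f$ in $G$. Our goal is Proposition~\ref{prop:orbit}, which gives a purely algebraic condition for a centralizer to have a finite orbit of curves.

\begin{lemma}
\label{lem:baire}
If $f\in G$ has countably many conjugates in $G$, then $G\cap U(K)\le C_G(f)$ for some finite set $K$ of curves.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a closed subgroup of $\Map(S)$ in which $G$ has countable index. The centralizer $C_\Gamma(f)$ is closed, and it has countable index in $\Gamma$ because it contains $C_G(f)$. By Corollary~\ref{cor:polish} and the Baire category theorem, one of its cosets has nonempty interior in $\Gamma$. Hence $C_\Gamma(f)$ is open in $\Gamma$ and contains some $\Gamma\cap U(K)$.
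\end{proof}

\begin{lemma}
\label{lem:reduce}
Let $f\in\Map(S)$ and let $K$ be a finite set of curves. Suppose that $f$ fixes every curve of $K^\perp$ and that some $\gamma\in K$ has infinite $\langle f\rangle$--orbit. Then the centralizer of $f$ preserves a nonempty multicurve.
\end{lemma}

\begin{proof}
Let $A$ be the set of curves fixed by $f$. The centralizer of $f$ preserves $A$, and hence preserves the set $A^\perp\cap A^{\perp\perp}$ of pairwise disjoint curves. We show that this set is finite and nonempty.

Choose $X=X_n$ whose interior contains $K$, and let $B$ be the set of curves in $X$, including those of $\partial X$. The curves that miss the interior of $X$ belong to $K^\perp\subset A$. By (\ref{F:cross}), a curve belongs to $B$ exactly when it crosses none of them. Therefore $f(B)=B$ and $A^\perp\subset B$. Since $X$ has finite type, $A^\perp\cap A^{\perp\perp}$ is finite.

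For a finite set $L$ with $\partial X\subset L\subset A$, let $r(L)$ be the largest size of a multicurve in $B\cap L^\perp$. Choose $L$ minimizing $r(L)$, and write $\Lambda$ for the union of its geodesics.

We claim that some component $R$ of $X\setminus\Lambda$ is neither a disk nor a once-punctured disk. Otherwise $\Lambda$ cuts $X$ into finitely many polygons and once-punctured polygons. A simple arc joins two given sides of such a polygon in only finitely many ways, so only finitely many curves of $X$ have prescribed intersection numbers with the members of $L$. But the infinitely many curves $f^k(\gamma)\in B$ all have the same intersection numbers with them, since $f$ fixes $L$ pointwise. This proves the claim.

Let $\beta\subset R$ be a boundary circle of a thin regular neighborhood of $\Lambda$. A disk or once-punctured disk bounded by $\beta$ could contain no closed geodesic. It would therefore miss $\Lambda$, and $R$ would consist of it and a collar, contrary to the choice of $R$. So $\beta$ defines a curve in $B\cap L^\perp$. Moreover, $\beta$ is disjoint from every curve of $L^\perp$: such a curve either lies in $\Lambda$ or misses it, and the neighborhood may be taken as thin as we like.

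If $\beta$ crossed some $\alpha\in A$, then every multicurve in $B\cap(L\cup\{\alpha\})^\perp$ would omit $\beta$, and adding $\beta$ would give a larger multicurve in $B\cap L^\perp$. Then $r(L\cup\{\alpha\})<r(L)$, contradicting minimality. Thus $\beta\in A^\perp$. Since $A^\perp\subset L^\perp$, we also have $\beta\in A^{\perp\perp}$.
\end{proof}

\begin{proposition}
\label{prop:orbit}
Suppose that $f,g\in G$ each have countably many conjugates in $G$, and that no nonzero power of $f$ commutes with $g$. Then some curve has finite $C_G(f)$--orbit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:baire}, there is a finite set $K$ such that $G\cap U(K)$ centralizes both $f$ and $g$. If $\delta\in K^\perp$, then a nonzero power of $T_\delta$ lies in $G\cap U(K)$, so $f$ fixes $\delta$ by (\ref{F:conj}). On the other hand, no nonzero power of $f$ lies in $U(K)$, since it would commute with $g$. As $K$ is finite, one of its curves has infinite $\langle f\rangle$--orbit. Now apply Lemma~\ref{lem:reduce}.
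\end{proof}

For subgroups $H$ and $J$ of a group, write $H\preceq J$ if $H\cap J$ has finite index in $H$. This relation is transitive, and $H$ and $J$ are \define{commensurable} if $H\preceq J\preceq H$. Let $G_\alpha$ be the stabilizer in $G$ of a curve $\alpha$. For $H\le G$, the relation $H\preceq G_\alpha$ says that $\alpha$ has finite $H$--orbit. For each curve $\alpha$, choose a nonzero power $t_\alpha\in G$ of $T_\alpha$.

\begin{lemma}
\label{lem:stab}
For all curves $\alpha$ and $\beta$:
\begin{enumerate}
\item\label{stab:cent} $t_\alpha$ has countably many conjugates, and $C_G(t_\alpha)$ is a subgroup of index at most two in $G_\alpha$;
\item\label{stab:max} if $G_\alpha\preceq G_\beta$, then $\alpha=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from (\ref{F:conj}) and the countability of the set of curves. For the second, suppose $\alpha\ne\beta$ and choose $\delta$ disjoint from $\alpha$ and crossing $\beta$. By (\ref{F:fix}), the element $t_\delta$ lies in $G_\alpha$ and no nonzero power of it fixes $\beta$.
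\end{proof}

\section{Proof of the main theorems}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Let $\Phi\colon G\to G'$ be an isomorphism between admissible subgroups of $\Map(S)$ and $\Map(S')$. Given a curve $\alpha$ of $S$, choose a curve $\delta$ crossing it. No nonzero power of $t_\alpha$ fixes $\delta$, so none commutes with $t_\delta$. Thus $t_\alpha$ and $t_\delta$ satisfy the hypotheses of Proposition~\ref{prop:orbit}. These hypotheses are algebraic, so $\Phi(t_\alpha)$ and $\Phi(t_\delta)$ satisfy them in $G'$. Together with Lemma~\ref{lem:stab}(\ref{stab:cent}), this gives a curve $\beta$ of $S'$ with
\[
\Phi(G_\alpha)\preceq G'_\beta.
\]
The same reasoning for $\Phi^{-1}$ gives a curve $\gamma$ of $S$ with $\Phi^{-1}(G'_\beta)\preceq G_\gamma$. Then $G_\alpha\preceq G_\gamma$, so $\gamma=\alpha$ by Lemma~\ref{lem:stab}(\ref{stab:max}). Hence $\Phi(G_\alpha)$ is commensurable with $G'_\beta$.

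By Lemma~\ref{lem:stab}(\ref{stab:max}) again, this property determines $\beta$, and we set $\Psi(\alpha)=\beta$. The map $\Psi$ is a bijection, its inverse being the map obtained in the same way from $\Phi^{-1}$. Since $G_{g(\alpha)}=gG_\alpha g^{-1}$, uniqueness also gives
\begin{equation}
\label{eq:equivariant}
\Psi(g(\alpha))=\Phi(g)(\Psi(\alpha))\qquad\text{for all }g\in G.
\tag{$*$}
\end{equation}

Now let $\alpha$ and $\delta$ be disjoint curves of $S$, and put $g=\Phi^{-1}(t_{\Psi(\alpha)})$. The centralizer of $g$ in $G$ is commensurable with $G_\alpha$, which contains $t_\delta$. So $g$ commutes with a nonzero power of $t_\delta$ and therefore fixes $\delta$. By \eqref{eq:equivariant}, $t_{\Psi(\alpha)}$ fixes $\Psi(\delta)$, which means that $\Psi(\alpha)$ and $\Psi(\delta)$ are disjoint. The same holds for $\Psi^{-1}$, so $\Psi$ is an isomorphism $\CC(S)\to\CC(S')$.

By Theorem~\ref{thm:complex}, $\Psi$ is induced by a homeomorphism $h\colon S\to S'$. For each $g\in G$, equation \eqref{eq:equivariant} says that $\Phi(g)$ and $hgh^{-1}$ agree on every curve of $S'$. They are equal by Theorem~\ref{thm:faithful}.
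\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\Map(S)$ and $\PMap(S)$ are closed by Corollary~\ref{cor:polish}, and they contain all Dehn twists. Their finite-index subgroups are therefore admissible, and likewise for $S'$. So Theorem~\ref{thm:admissible} provides $h$. Finally, conjugation by $h$ is continuous, both for our topology and for the quotient of the compact-open topology.
\end{proof}

\end{document}
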